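\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\dz}{\partial_z}
\newcommand{\db}{\partial_{\overline z}}
\newcommand{\nn}{\mathbf{n}}

\title[The inverse viscosity problem in the plane]{A short proof of uniqueness for the inverse viscosity problem in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lai, Uhlmann and Wang proved that the viscosity of a planar incompressible fluid is determined by the velocities and Cauchy forces on the boundary. We give a short self-contained proof, based on one contraction mapping and the leading term of the stationary phase formula. It applies to $C^2$ viscosities and to domains that need not be simply connected.
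\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider an incompressible fluid occupying a bounded domain $\Omega\subset\mathbb{R}^2$ whose boundary is smooth. In a slow steady flow, its velocity $u=(u_1,u_2)^T$ and its pressure $p$, both real valued, obey the Stokes equations
\begin{equation}\label{stokes}
\left\{
\begin{array}{cl}
\diver\sigma(u,p)=0 & \hbox{in $\Omega$},\\
\diver u=0 & \hbox{in $\Omega$}.
\end{array}
\right.
\end{equation}
The stress $\sigma(u,p)=2\mu\varepsilon(u)-pI_2$ is formed from the strain $\varepsilon(u)=(\nabla u+(\nabla u)^T)/2$ and the viscosity $\mu$, a positive function on $\overline\Omega$. On the boundary, with outer unit normal $\nn$, one measures the velocity and the Cauchy force $\sigma(u,p)\nn$. The inverse problem asks whether $\mu$ is determined by the resulting Cauchy data
$$
C_\mu=\left\{(u,\sigma(u,p)\nn)|_{\partial\Omega}:\ (u,p)\in H^2(\Omega)\times H^1(\Omega)\ \hbox{solves \eqref{stokes}}\right\}.
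$$

Imanuvilov and Yamamoto \cite{IY} obtained the first global uniqueness result in the plane, for $C^{10}$ viscosities in the Navier-Stokes equations, with $(\partial u/\partial\nn,p)$ measured in place of the Cauchy force. Uniqueness from $C_\mu$ is due to Lai, Uhlmann and Wang \cite[Theorem 1.1]{LUW}, who proved the following theorem for simply connected $\Omega$ and $\mu_j\in C^3(\overline\Omega)$. Our purpose is to give an elementary proof of it.

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb{R}^2$ be a smoothly bounded domain, and let $\mu_1,\mu_2\in C^2(\overline\Omega)$ be positive on the compact set $\overline\Omega$ and satisfy
\begin{equation}\label{bdry}
\mu_1=\mu_2,\qquad \nabla\mu_1=\nabla\mu_2\qquad\hbox{on $\partial\Omega$}.
\end{equation}
Then $C_{\mu_1}=C_{\mu_2}$ implies $\mu_1=\mu_2$ in $\Omega$.
\end{theorem}

In dimension three, the corresponding results are due to Heck, Li and Wang \cite{HLW} for the Stokes equations and to Li and Wang \cite{LW} for the Navier-Stokes equations. Liu \cite{Liu} derives \eqref{bdry} from the Cauchy data by symbol calculus, and relies on \cite{LUW} for uniqueness in the interior of a planar domain.

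The proof in \cite{LUW} transfers the Cauchy data to a plate-like equation and then to a first order $4\times4$ system. It invokes the theorem of Albin, Guillarmou, Tzou and Uhlmann \cite{AGTU}, which identifies such a system up to a gauge, and finally removes the gauge. The proof in \cite{IY} uses a second order $3\times 3$ system and asymptotic expansions with several terms. Both \cite{AGTU} and \cite{IY} construct solutions with a phase of Bukhgeim's type \cite{Bu}, and control the remainders by decay estimates for oscillatory Cauchy integrals.

Our strategy avoids all these reductions and decay estimates. We describe flows by the single complex function $w=\varepsilon_{11}-i\varepsilon_{12}$, which is governed by a real-linear scalar equation containing only $\db$ derivatives of $w$. The substitution $w=e^{\Phi}a$, with $\Phi$ holomorphic, does not change the size of the coefficients of this equation. One contraction therefore produces amplitudes $a$ that are bounded in $H^2$ and close to $1$ at a chosen point, \emph{uniformly in $\Phi$}. In the plane, a bound in $H^2$ is enough for stationary phase, so we never need the amplitudes to converge.

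Several ingredients are borrowed. The integral identity of Lemma \ref{identity} is the usual one of Alessandrini's type; compare \cite{HLW}. The use of a quadratic phase to recover a coefficient at a point is Bukhgeim's idea \cite{Bu}, and it was applied to the viscosity in \cite{IY}. The complex form of the strain is classical in plane elasticity, and similar unknowns appear in \cite{LUW}. The weighted Cauchy kernel \eqref{T} is a special case of the kernels of Berndtsson and Andersson \cite{BA}. The invariance of coefficient bounds under holomorphic factors underlies the similarity principle of Bers and Vekua \cite{V}. What we add is the observation that these ideas give the uniform bound of Lemma \ref{cgo}, and that this bound suffices. No theorem from these works is assumed in the proof.

Section \ref{sec2} contains the scalar equation and the integral identity. In Section \ref{sec3} we construct the special solutions and prove Theorem \ref{main}. Section \ref{sec4} extends the result to the Navier-Stokes equations.

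\section{Reduction of the 2D Stokes equations to a scalar equation}\label{sec2}

We write $z=x+iy$, $\dz=(\partial_x-i\partial_y)/2$ and $\db=(\partial_x+i\partial_y)/2$. If $\diver u=0$, the matrix $\varepsilon(u)$ is symmetric and trace free, so it is encoded by the \emph{complex strain}
$$
w_u=\varepsilon_{11}(u)-i\varepsilon_{12}(u).
$$
For divergence free $u$ and $v$, substituting $\varepsilon_{22}=-\varepsilon_{11}$ gives
\begin{gather}
w_u=\dz(u_1-iu_2),\qquad \varepsilon(u):\varepsilon(v)=2\re(w_u\overline{w_v}),\label{strain}\\
(\diver\sigma(u,p))_1-i(\diver\sigma(u,p))_2=4\db(\mu w_u)-2\dz p,\label{force}
\end{gather}
where $A:B=\sum_{j,l}A_{jl}B_{jl}$. The first lemma produces a flow with a prescribed complex strain.

\begin{lemma}\label{flow}
Let $D$ be a disc, let $\mu\in C^2(\overline D)$ be positive, and put $\alpha=2\mu^{-1}\db\mu$ and $\beta=\mu^{-1}\db^2\mu$. If $w\in H^2_{\rm loc}(D)$ satisfies
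\begin{equation}\label{scalar}
\db^2w+i\im(\alpha\db w+\beta w)=0,
\end{equation}
then $w=w_u$ for a solution $(u,p)\in H^3_{\rm loc}(D)\times H^2_{\rm loc}(D)$ of the Stokes equations in $D$.
\end{lemma}

\begin{proof}
Since $\mu$ is real, the real and imaginary parts of \eqref{scalar} say that
$$
\re\db^2w=0,\qquad \im\db^2(\mu w)=0.
$$
If $F\in H^1_{\rm loc}(D)$ and $\db F$ is real, the real form $F\,dz+\overline F\,d\overline z$ is closed. By the Poincar\'e lemma, $F$ is then the $\dz$ derivative of a real function in $H^2_{\rm loc}(D)$. Hence there are real $\omega,p\in H^2_{\rm loc}(D)$ with
$$
\dz\omega=-i\db w,\qquad \dz p=2\db(\mu w).
$$
By the first equation, the form $w\,dz+i\omega\,d\overline z$ is closed. Write a primitive of it as $u_1-iu_2$, with real $u_1,u_2\in H^3_{\rm loc}(D)$. Then
$$
\diver u=2\re\db(u_1-iu_2)=2\re(i\omega)=0.
$$
Now \eqref{strain} gives $w_u=w$, and \eqref{force} gives $\diver\sigma(u,p)=0$.
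\end{proof}

The boundary measurements enter only through the next lemma. We write $\sigma_j$ for the stress with viscosity $\mu_j$, and set
$$
B_j(u,v)=2\int_\Omega\mu_j\,\varepsilon(u):\varepsilon(v)\,dxdy.
$$

\begin{lemma}\label{identity}
Suppose that $C_{\mu_1}=C_{\mu_2}$. If $(u,p)$ and $(v,q)$ in $H^2(\Omega)\times H^1(\Omega)$ solve \eqref{stokes} with viscosities $\mu_1$ and $\mu_2$, respectively, then
\begin{equation}\label{orth}
\re\int_\Omega(\mu_1-\mu_2)\,w_u\overline{w_v}\,dxdy=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $(\tilde u,\tilde p)$ be a solution for $\mu_2$ with the same Cauchy data as $(u,p)$. All three velocities are divergence free, so Green's formula gives
\begin{gather*}
B_1(u,v)=\int_{\partial\Omega}\sigma_1(u,p)\nn\cdot v\,dS
=\int_{\partial\Omega}\sigma_2(\tilde u,\tilde p)\nn\cdot v\,dS=B_2(\tilde u,v),\\
B_2(\tilde u-u,v)=\int_{\partial\Omega}\sigma_2(v,q)\nn\cdot(\tilde u-u)\,dS=0.
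\end{gather*}
Thus $B_1(u,v)=B_2(u,v)$, which is \eqref{orth} by \eqref{strain}.
\end{proof}

\section{Global uniqueness for the Stokes equations}\label{sec3}

We now construct the solutions of \eqref{scalar} to be inserted in \eqref{orth}. Recall that in two dimensions $H^2(\Omega)$ embeds continuously in $C(\overline\Omega)$, and that $\|fg\|_{H^2(\Omega)}\le C\|f\|_{H^2(\Omega)}\|g\|_{H^2(\Omega)}$.

\subsection{The $\db^2$ equation}

\begin{lemma}\label{cgo}
Let $D$ and $\mu$ be as in Lemma \ref{flow}, with $0\in\Omega$ and $\overline\Omega\subset D$. For every entire function $\Phi$, equation \eqref{scalar} has a solution $w=e^{\Phi}a\in H^2_{\rm loc}(D)$ such that
\begin{equation}\label{bounds}
|a(0)-1|\le\frac14,\qquad \|a\|_{H^2(\Omega)}\le C,
\end{equation}
where $C$ is independent of $\Phi$.
\end{lemma}

\begin{proof}
Fix $N\ge2$ with $|\alpha|+|\beta|\le N$ on $D$, and put $k=4\pi N^2$. We give $L^\infty(D)$ the equivalent norm $\|f\|=\|e^{-k|z|^2}f\|_{L^\infty(D)}$ and define
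\begin{equation}\label{T}
Tf(z)=\frac1\pi\int_D\frac{e^{2k\overline\zeta(z-\zeta)}}{z-\zeta}\,f(\zeta)\,dA(\zeta),
\end{equation}
where $dA$ is area measure. The function $Tf$ is continuous. It satisfies $\db Tf=f$ in $D$, because $1/(\pi z)$ is a fundamental solution of $\db$ and the exponential is holomorphic in $z$ and equal to $1$ at $z=\zeta$. From
$$
2\re\big(\overline\zeta(z-\zeta)\big)=|z|^2-|\zeta|^2-|z-\zeta|^2
$$
we obtain
\begin{equation}\label{small}
\|Tf\|\le\frac{\|f\|}{\pi}\int_{\mathbb{C}}\frac{e^{-k|\zeta|^2}}{|\zeta|}\,dA(\zeta)
=\sqrt{\frac{\pi}{k}}\,\|f\|=\frac{\|f\|}{2N}.
\end{equation}

We look for $a$ in the form $a=1+T^2f$, so that $\db a=Tf$ and $\db^2a=f$. Since $\db$ commutes with multiplication by $e^\Phi$, equation \eqref{scalar} for $w=e^\Phi a$ becomes
\begin{equation}\label{fixed}
f=-ie^{-\Phi}\im\big(e^{\Phi}(\beta+\alpha Tf+\beta T^2f)\big).
\end{equation}
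Whatever $\Phi$ is, we have
$$
|e^{-\Phi}\im(e^\Phi c)|\le|c|\qquad\hbox{for all $c\in\mathbb{C}$}.
$$
Together with \eqref{small}, this shows that the right side of \eqref{fixed} is a contraction of $L^\infty(D)$ with constant $1/2$, and that its value at $f=0$ has norm at most $N$. It therefore has a fixed point $f$, with $\|f\|\le2N$. Hence
$$
|a(0)-1|\le\|T^2f\|\le\frac1{2N}\le\frac14,
$$
and $a$, $\db a$, $\db^2a$ are bounded on $D$ independently of $\Phi$.

For fixed $\chi\in C_0^\infty(D)$, it follows that $\chi a$ and $\db^2(\chi a)$ are bounded in $L^2(\mathbb{R}^2)$. The symbol of $\db^2$ has modulus $|\xi|^2/4$, so by Plancherel's theorem $\chi a$ is bounded in $H^2(\mathbb{R}^2)$, again independently of $\Phi$. Thus $a\in H^2_{\rm loc}(D)$, and choosing $\chi=1$ on $\Omega$ completes the proof.
\end{proof}

\subsection{Stationary phase}

The following form of the stationary phase formula is standard; see \cite[Section 7.7]{H}. We include its proof.

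\begin{lemma}\label{phase}
If $0\in\Omega$, then for all $h\in H^2_0(\Omega)$ and $\tau>0$,
$$
\left|\frac{\tau}{2\pi}\int_\Omega e^{i\tau xy}h\,dxdy-h(0)\right|\le C\tau^{-1/2}\|h\|_{H^2(\Omega)}.
$$
\end{lemma}

\begin{proof}
By density we may assume $h\in C_0^\infty(\Omega)$. Let $\hat h(\xi)=\int e^{-i(x\xi_1+y\xi_2)}h\,dxdy$. Fourier inversion in the second variable gives
$$
\int_{\mathbb{R}} e^{i\tau xy}h(x,y)\,dx=\frac1{2\pi}\int_{\mathbb{R}} e^{iy\xi_2}\,\hat h(-\tau y,\xi_2)\,d\xi_2 .
$$
Integrating in $y$ and substituting $\xi_1=-\tau y$, we find
$$
\frac{\tau}{2\pi}\int_\Omega e^{i\tau xy}h\,dxdy-h(0)
=\frac1{4\pi^2}\int_{\mathbb{R}^2}\frac{e^{-i\xi_1\xi_2/\tau}-1}{|\xi|^2}\;|\xi|^2\hat h(\xi)\,d\xi .
$$
The quotient under the integral has modulus at most $\min(\tau^{-1},2|\xi|^{-2})$, so its $L^2$ norm is at most $C\tau^{-1/2}$. The Cauchy-Schwarz inequality and Plancherel's theorem give the claim.
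\end{proof}

\subsection{Proof of the uniqueness result}

\begin{proof}[Proof of Theorem \ref{main}]
Take any point of $\Omega$ as the origin. It suffices to show that $\mu_1(0)=\mu_2(0)$. Choose a disc $D\supset\overline\Omega$, and extend each $\mu_j$ to a positive function in $C^2(\overline D)$, for instance by extending $\log\mu_j$. The two extensions need not agree.

For $\tau>0$, Lemmas \ref{cgo} and \ref{flow} provide Stokes flows $u$ and $v$ in $D$, with viscosities $\mu_1$ and $\mu_2$, whose complex strains are
$$
w_u=e^{\tau z^2/4}a_1,\qquad w_v=e^{-\tau z^2/4}a_2 .
$$
The amplitudes $a_1,a_2$ depend on $\tau$, but satisfy \eqref{bounds} uniformly in $\tau$. We restrict the flows to $\Omega$ and apply Lemma \ref{identity}. Since $z^2-\overline z^2=4ixy$, we get
\begin{equation}\label{osc}
\re\int_\Omega e^{i\tau xy}h_\tau\,dxdy=0,\qquad h_\tau=(\mu_1-\mu_2)a_1\overline{a_2}.
\end{equation}
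By \eqref{bdry} we have $\mu_1-\mu_2\in H_0^2(\Omega)$, so $h_\tau$ is bounded in $H^2_0(\Omega)$. Lemma \ref{phase} and \eqref{osc} then give $|\re h_\tau(0)|\le C\tau^{-1/2}$. On the other hand, \eqref{bounds} implies $|a_1(0)\overline{a_2(0)}-1|\le9/16$. Therefore
$$
\frac7{16}\,|\mu_1(0)-\mu_2(0)|\le|\re h_\tau(0)|\le C\tau^{-1/2},
$$
and we let $\tau\to\infty$.
\end{proof}

\begin{remark}
One integration by parts removes the hypothesis \eqref{bdry}; compare \cite{Liu}. Without it, $h_\tau$ is still bounded in $H^2(\Omega)$. Take $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $0$. Lemma \ref{phase} applies to $\chi h_\tau$, so it is enough to show that $(1-\chi)h_\tau$ contributes $o(1/\tau)$ to \eqref{osc}. The functions $g_\tau=(1-\chi)h_\tau/z$ are bounded in $H^2(\Omega)$, and $2\dz e^{i\tau xy}=\tau ze^{i\tau xy}$. Hence
$$
\tau\int_\Omega e^{i\tau xy}zg_\tau\,dxdy
=\int_{\partial\Omega}e^{i\tau xy}(n_1-in_2)g_\tau\,dS-2\int_\Omega e^{i\tau xy}\dz g_\tau\,dxdy .
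$$
The families $g_\tau|_{\partial\Omega}$ and $\dz g_\tau$ are precompact in $L^1(\partial\Omega)$ and $L^1(\Omega)$. By the Riemann-Lebesgue lemma, both terms tend to zero, provided that the tangential derivative of $xy$ is nonzero almost everywhere on $\partial\Omega$.

This can be arranged by rotating the axes at the outset. If $z(s)$ parametrizes $\partial\Omega$ by arc length, the derivative in axes rotated by $\theta$ is $\im(e^{-2i\theta}zz')$. Since $zz'\ne0$, its zero sets for $0\le\theta<\pi/2$ are pairwise disjoint, so all but countably many have measure zero.
\end{remark}

\section{Global uniqueness for the stationary Navier-Stokes equations}\label{sec4}

We finally turn to the nonlinear system
\begin{equation}\label{navier}
\left\{
\begin{array}{cl}
\diver\sigma(u,p)=(u\cdot\nabla)u & \hbox{in $\Omega$},\\
\diver u=0 & \hbox{in $\Omega$}.
\end{array}
\right.
\end{equation}
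Its Cauchy data $\tilde C_\mu$ are defined like $C_\mu$, with \eqref{navier} in place of \eqref{stokes}. As in \cite{LW,LUW}, we linearize at the zero solution. Assuming $\tilde C_{\mu_1}=\tilde C_{\mu_2}$, we show that $B_1(u,v)=B_2(u,v)$ for all Stokes flows $u$ and $v$ as in Lemma \ref{identity}.

We use the standard solvability of the forward problem. For $F\in L^2(\Omega)$, the system $\diver\sigma_1(U,P)=F$, $\diver U=0$, $U|_{\partial\Omega}=0$ has a solution in $H^2(\Omega)\times H^1(\Omega)$, and $SF=U$ defines a bounded linear map from $L^2(\Omega)$ to $H^2(\Omega)$. Indeed, the variational solution in $H_0^1\times L^2$ satisfies $\Delta U-\nabla(P/\mu_1)\in L^2$, which reduces the assertion to the case of constant viscosity \cite[Chapter I, \S2]{T}.

For small $t>0$, the map $U\mapsto tu+S((U\cdot\nabla)U)$ is a contraction of the closed ball of radius $2t\|u\|_{H^2}$ about $0$ in $H^2(\Omega)$. Its fixed point $U$ is the velocity of a solution of \eqref{navier} for $\mu_1$, and
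$$
U=tu\ \ \hbox{on $\partial\Omega$},\qquad \|U-tu\|_{H^2(\Omega)}=O(t^2).
$$
Let $\tilde U$ be the velocity of a solution for $\mu_2$ with the same Cauchy data, and let $G$ be the common Cauchy force. For divergence free $\varphi\in H^1(\Omega)$, Green's formula gives
\begin{equation}\label{green}
\begin{aligned}
\int_{\partial\Omega}G\cdot\varphi\,dS
&=B_1(U,\varphi)+\int_\Omega(U\cdot\nabla)U\cdot\varphi\,dxdy\\
&=B_2(\tilde U,\varphi)+\int_\Omega(\tilde U\cdot\nabla)\tilde U\cdot\varphi\,dxdy .
\end{aligned}
\end{equation}
Take $\varphi=U$ in the first line and $\varphi=\tilde U$ in the second. The left sides agree, and both cubic terms equal $\frac12\int_{\partial\Omega}|U|^2U\cdot\nn\,dS$. Hence $B_2(\tilde U,\tilde U)=B_1(U,U)=O(t^2)$, and Korn's inequality for $\tilde U-U\in H_0^1(\Omega)$ yields $\|\tilde U\|_{H^1(\Omega)}=O(t)$.

Now take $\varphi=v$ in \eqref{green}. Since $B_2(\tilde U-tu,v)=0$, as in the proof of Lemma \ref{identity}, we obtain
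$$
tB_1(u,v)=tB_2(u,v)+O(t^2).
$$
Dividing by $t$ and letting $t\to0$ gives \eqref{orth}. Section \ref{sec3} used the Cauchy data only through this identity, so we have proved the following result, which contains \cite[Theorem 4.1]{LUW}.

\begin{theorem}\label{main2}
Let $\Omega$, $\mu_1$ and $\mu_2$ be as in Theorem \ref{main}. Then $\tilde C_{\mu_1}=\tilde C_{\mu_2}$ implies $\mu_1=\mu_2$ in $\Omega$.
\end{theorem}

\end{document}
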